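\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}{{\it Proof.}}{\hfill$\diamondsuit$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fl}{\operatorname{Fl}}

\begin{document}

\title{Non-proper semi-simple actions on Lorentz manifolds:\\ from warped to twisted products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

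\begin{abstract}
We describe the isometric actions of connected semi-simple Lie groups on Lorentz manifolds which are non-proper modulo the center. Local factors $SL(2,\R)$ and infinite centers are allowed. Besides warped products with de Sitter or anti de Sitter fiber, exactly two families occur. Each is built from a Riemannian manifold with a Killing field, and each describes the whole manifold.
\end{abstract}

\section{Introduction}

Our starting point is the following structure theorem.

\begin{theorem}\label{known}\cite{ADZ,DMZ}
Let $G$ be a connected semi-simple Lie group with finite center and without local factor $SL(2,\R)$. Suppose it acts faithfully, isometrically and non-properly on a connected Lorentz manifold $M$. Then $G$ has a local factor $O(1,n)$ or $O(2,n)$ whose orbits, on a non-empty open set, are locally the fibers of a warped product with de Sitter, respectively anti de Sitter, fiber. In the second case this open set is $M$. In the first, its boundary consists of fixed points and light cones.
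\end{theorem}

The list of simple groups is due to Kowalsky \cite{Kow}; see also \cite{Ada,Wit}. Arouche, Deffaf and Zeghib \cite{ADZ} found the warped product near a Lorentz orbit with non-compact isotropy. Deffaf, Melnick and Zeghib \cite{DMZ} proved the global statement, and showed by examples that its conclusion fails if either restriction on $G$ is dropped. For $SL(2,\R)$, Gromov \cite[5.4.A]{Gro} obtained a warped product with fiber $\widetilde{AdS}_3$ when $M$ has finite volume.

We drop both restrictions on $G$ and determine the geometries which then occur. Throughout, $M$ is smooth and connected. Nothing is assumed about its completeness, its volume or the stabilizers. A tilde denotes a universal cover.

\subsection{Warped products versus twisted products}

If $(L,h)$ is Riemannian and $w>0$ is a function on $L$, the warped product $L\times_wN$ is $L\times N$ with the metric $h\oplus w\,g_N$.

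Let $\Sigma$ be the universal cover of $SL(2,\R)$ and $\omega$ its left invariant Maurer--Cartan form. On $\sll=\mathfrak{sl}(2,\R)$ put $\kappa(A,A')=\frac12\operatorname{tr}(AA')$, and let $(X,H,Y)$ be the standard basis:
$$[H,X]=2X,\qquad [H,Y]=-2Y,\qquad [X,Y]=H.$$
Take $Z=H$ or $Z=X$, and put $\eta=\kappa(Z,\omega)$. Let $(B,h)$ be a connected Riemannian manifold with a complete Killing field $\xi$, of flow $\xi^t$. Denote by $\Sigma\times_ZB$ the quotient of $\Sigma\times B$ by the flow $(s,b)\mapsto(s\exp(-tZ),\xi^tb)$. Each of the two forms below descends to a $\Sigma$-invariant Lorentz metric on this quotient.

$\bullet$ A {\bf hyperbolic twisted product} has $Z=H$ and the metric
\begin{equation}\label{hyp}
w\,\big(\kappa(\omega,\omega)-\eta^2\big)+h(db+\eta\xi,\,db+\eta\xi),
\end{equation}
where $w$ is a nowhere vanishing $\xi$-invariant function on $B$.

$\bullet$ A {\bf parabolic twisted product} has $Z=X$, a field $\xi$ of length one, and the metric
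\begin{equation}\label{par}
w\,\kappa(\omega+\beta X,\,\omega+\beta X)+\mu\,\eta^2+h-\beta^2,
\end{equation}
where $\beta=h(\xi,\cdot)$, and $w>0$ and $\mu$ are $\xi$-invariant functions on $B$.

For $\xi=0$, (\ref{hyp}) is a warped product with fiber $\widetilde{AdS}_2$ if $w>0$, and $\widetilde{dS}_2$ if $w<0$. Both families contain the products $L\times_w\widetilde{AdS}_3$.

These metrics have appeared elsewhere. The metrics (\ref{hyp}) are the $SO(2,1)$-symmetric near-horizon geometries of relativity \cite{KL}. For $\dim B=1$, the two families give the left invariant metrics used in \cite[Example 1.11]{DMZ} and \cite{Fra}, which physicists call spacelike and null warped $AdS_3$. Our point is that non-properness alone forces them.

\subsection{Non-properness modulo the center}

Let a connected semi-simple group $G$ act on $M$. Let $\Lambda$ be the set of $x\in M$ for which there are $x_j\to x$ and $g_j\in G$ such that $(g_jx_j)$ converges and $\Ad g_j\to\infty$. The action is {\bf non-proper modulo the center} if $\Lambda\ne\emptyset$. When the center is finite, this is ordinary non-properness.

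\begin{theorem}\label{main}
Let $G$ be a connected semi-simple Lie group acting isometrically and locally faithfully on a connected Lorentz manifold $M$, non-properly modulo its center. Then one of the following holds.

{\rm(I)} $\Lambda=M$, and $G$ has a simple normal subgroup $S$ such that $\widetilde M$ is $\widetilde S$-equivariantly isometric to one of:
\begin{itemize}
\item[--] $L\times_w\widetilde{AdS}_{n+1}$, with $\s=\so(2,n)$, and $n=1$ or $n\ge3$;
\item[--] a hyperbolic twisted product with $\xi\not\equiv0$, with $\s=\sll$;
\item[--] a parabolic twisted product, with $\s=\sll$.
\end{itemize}

{\rm(II)} $\Lambda$ is the closure of an invariant open set $U$. For each component $U_0$ of $U$, there is a simple normal subgroup $S$ with $\s=\so(1,n)$, $n\geq2$, such that $\widetilde U_0$ is $\widetilde S$-equivariantly isometric to $L\times_w\widetilde{dS}_n$. For one of these subgroups, a given point of $\Lambda\setminus U$ is either fixed, or has the stabilizer algebra of a point of the light cone of $\R^{1,n}$.

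Moreover, suppose that $(x_j)$ converges to a point of $M$ in case {\rm(I)}, or of $U_0$ in case {\rm(II)}, and that $(g_jx_j)$ converges. Then $(\Ad g_j)$ is bounded on every simple ideal other than $\s$. There is one possible exception: $\widetilde M=L\times_w\widetilde{AdS}_3$, and $\s$ together with one other ideal forms the algebra $\so(2,2)$ of the fiber.
\end{theorem}

\begin{corollary}\label{cor}
{\rm1)} If $G$ has finite center, then, apart from this exception, some simple factor of $G$ already acts non-properly.

{\rm2)} If $G$ is transitive, then $\widetilde M$ is a direct product $L\times\widetilde{dS}_n$ or $L\times\widetilde{AdS}_n$, or a twisted product with $w$ constant.
\end{corollary}

\begin{remarks}{\em ${}$

1) The list cannot be shortened. Since $\exp(tZ)[1,b]=[1,\xi^tb]$, the action on a twisted product is non-proper modulo the center whenever the flow $\xi^t$ is non-proper. Every twisted product is locally isometric to such a one: either $\xi$ has a zero, or a flow box can be closed up into a product with a circle. In this construction $\Sigma$ may be replaced by $SL(2,\R)$. An irrational flow on a flat torus then gives a {\it free} non-proper action. The Hopf flow on $S^3$ gives one whose orbits have a non-integrable orthogonal distribution.

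2) Divergence in the center carries no information (compare \cite[Example 1.12]{DMZ}). Let $z\in G$ be central of infinite order, and let $\psi$ be an isometry with a fixed point of an arbitrary Lorentz manifold $N$. Give $G$ a left invariant Riemannian metric. Then $G$ acts non-properly on $(G\times N)/\langle(z,\psi)\rangle$, which is locally $G\times N$.

3) Several factors can occur in case (II), as for $SO(1,p)\times SO(1,q)$ acting on $AdS_{p+q+1}\subset\R^{1,p}\oplus\R^{1,q}$. We do not study $M\setminus\Lambda$. For $\so(1,n)$ with $n\ge3$, the remaining orbits are described in \cite{DMZ}.
}\end{remarks}

\subsection{From semi-simple groups to arbitrary groups}

The core of the proof needs only a simple normal subgroup.

\begin{theorem}\label{simple}
Let $S$ be a connected simple Lie group acting isometrically and non-trivially on $M$. Let $G$ be any group of isometries containing the image of $S$ as a normal subgroup. Define $\Lambda_S$ as $\Lambda$ above, using the action $\Ad$ of $G$ on $\s$. Let $U_S$ be the set of points of $\Lambda_S$ whose $S$-orbit is Lorentz.

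Then $U_S$ is open and $\Lambda_S=\overline{U_S}$. If these sets are non-empty, then either $U_S=M$ and $\widetilde M$ is as in {\rm(I)}, or $\s=\so(1,n)$ and the components of $U_S$ and the points of $\Lambda_S\setminus U_S$ are as in {\rm(II)}.
\end{theorem}

It applies to stabilizers in Lie groups which are not semi-simple.

\begin{theorem}\label{general}
Let $G$ be any connected Lie group acting isometrically and locally faithfully on $M$, and let $\mathfrak r$ be the radical of $\g$. Suppose that a one-parameter subgroup fixes a point $x$ and is unbounded in $\Aut(\g/\mathfrak r)$. Then, for some simple subgroup $S$ of $G$, either $\widetilde M$ is as in {\rm(I)}, or $x$ lies in the closure of an open set whose components are as in {\rm(II)}.
\end{theorem}

For general Lie groups this is only a partial result: we do not treat arbitrary sequences which diverge modulo the radical, nor those which diverge only in it.

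The first step below is Kowalsky's argument \cite{Kow}, applied to jets as in \cite{Ada} and with the stable null direction of \cite{Ze}. The hypersurface of \S\ref{zeros} is used in \cite{DMZ}, and \S\ref{higher} is a variant of \cite{ADZ}. The main new steps are a closing lemma (\S\ref{closing}), which produces an additional Killing field when stabilizers are discrete, and the proof that twisted products have no boundary (Lemma \ref{horizon} and \S\ref{end}). The use of algebraic actions to turn recurrence into isotropy goes back to \cite{Gro,Zim}; see also \cite{PZ}.

\section{Proof of Theorem \ref{simple}}

In this section we write $\Lambda,U$ for $\Lambda_S,U_S$. We identify $A\in\s$ with the Killing field $A(x)=\frac d{dt}|_{t=0}\exp(tA)x$. Brackets of such fields are those of $\s$, hence opposite to the brackets of vector fields. Let $\s_x$ be the stabilizer algebra, and let
$$q_x(A,A')=\langle A(x),A'(x)\rangle$$
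be the Gauss map, which is $G$-equivariant. The set $O$ of points where $q_x$ takes a negative value is open and invariant. It is the union of the Lorentz orbits, so $U=\Lambda\cap O$.

A Killing field is determined by its jet $(A(x),\nabla A(x))\in T_xM\oplus\so(T_xM)$, and isometries act equivariantly on jets. In particular, if $A(x)=0$, then at $x$
\begin{equation}\label{iso}
\nabla A\,(A'(x))=[A,A'](x),\qquad[\nabla A,\nabla A']=\nabla[A,A'].
\end{equation}

A {\it nilpotent} is a non-zero $\ad$-nilpotent element of $\s$. Every nilpotent $X$ belongs to a triple $(X,H,Y)$ with the relations of $\sll$. Its zeros lie in $\Lambda$. We also use Lie's theorem that $\sll$ is the only real simple Lie algebra with a subalgebra of codimension one.

\subsection{Stable Killing fields}

Say that $A$ is {\bf stable} at $x$ if there is a non-zero null vector $u\in T_xM$ with
$$A(x)\in\R u,\qquad\nabla_uA=0,\qquad\nabla_vA\in\R u\ \text{ for all }v\in u^\perp.$$
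This condition is closed in $(A,x)$. It implies $\nabla_AA(x)=0$, so the function $\langle A,A\rangle$ vanishes at $x$ together with its differential.

\begin{lemma}\label{kow}
{\rm(a)} Suppose $x_j\to x$, $g_j\in G$, and $(g_jx_j)$ converges. Call $A$ contracted if $\Ad g_j(A_j)\to0$ for some $A_j\to A$. Then all contracted elements are stable at $x$, with a common vector $u$.

{\rm(b)} At every $x\in\Lambda$, some nilpotent is stable. If $\s\ne\sll$, some nilpotent vanishes at $x$.
\end{lemma}

\begin{proof}
(a) Use orthonormal frame fields near $x$ and near $\lim g_jx_j$. After extraction, $D_{x_j}g_j=k_ja_jl_j$, where $k_j$ and $l_j$ converge. Here $a_j$ multiplies two fixed null vectors $u_-,u_+$ by $\lambda_j^{-1},\lambda_j$, with $\lambda_j\ge1$, and fixes their orthogonal. On jets, $a_j$ acts by $\lambda_j^{-1},1,\lambda_j$ on three fixed subspaces, the first being $\R u_-\oplus(u_-\wedge u_-^\perp)$. So $\lim l_j$ sends the jet of a contracted element into this first subspace.

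(b) Write $\Ad g_j=k_j\exp(\ad H_j)\,l_j$ in a Cartan decomposition of $\Aut(\s)$, with $H_j$ in a closed Weyl chamber. After extraction, $l_j\to l$, and each simple root either stays bounded or tends to $+\infty$ on $H_j$. The sum $\mathfrak n$ of the root spaces with $\alpha(H_j)\to-\infty$ is the nilradical of a proper parabolic subalgebra. Each $A\in l^{-1}\mathfrak n$ is contracted, with $A_j=l_j^{-1}lA$.

If $\s\neq\sll$, then $\dim\mathfrak n\ge2$, since this is the codimension of the parabolic subalgebra. Evaluation at $x$ maps $l^{-1}\mathfrak n$ into a line, so it has a kernel.
\end{proof}

\begin{lemma}\label{dich}
Let $\s=\sll$.

{\rm(a)} No stabilizer has dimension two.

{\rm(b)} If a nilpotent $X$ is stable at $x$, then $X(x)=0$ or $x\in O$.
\end{lemma}

\begin{proof}
(a) Suppose that $H$ and $Y$ vanish at $x$, while $v=X(x)\ne0$. By (\ref{iso}),
$$\nabla H(v)=2v,\qquad\nabla Y(v)=0,\qquad[\nabla H,\nabla Y]=-2\nabla Y.$$
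Thus $\nabla H$ has null eigenvectors $v,v'$ with eigenvalues $2,-2$. The last relation forces $\nabla Y=v'\wedge e$, with $e$ orthogonal to $v$ and $v'$. Then $\nabla Y(v)=0$ gives $e=0$. The jet of $Y$ vanishes, which is absurd.

(b) Suppose $X(x)\ne0$ and $q_x\ge0$. The null vector $X(x)$ spans $\R u$ and is orthogonal to the orbit. Stability gives $\langle\nabla_HX,Y\rangle=0$. On the other hand, Koszul's formula for Killing fields reads
$$-2\langle\nabla_HX,Y\rangle=q_x([H,X],Y)+q_x([H,Y],X)+q_x(H,[X,Y])=q_x(H,H).$$
So $H(x)$ is an isotropic vector of $u^\perp$, that is, $H(x)=cX(x)$.

The element $H'=H-cX$ vanishes at $x$ and belongs to a triple $(X,H',Y')$. By (a), $Y'(x)\ne0$. Now $X(x)$ and $Y'(x)$ are eigenvectors of $\nabla H'$ with eigenvalues $2$ and $-2$, so they span a Lorentz plane. This contradicts $q_x\ge0$.
\end{proof}

\subsection{Zeros of nilpotent fields}\label{zeros}

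Let $(X,H,Y)$ be a triple in $\s$, with $X(z)=0$. By (\ref{iso}), $N=\nabla X(z)\neq0$ satisfies $[\nabla H,N]=2N$, so it is nilpotent. Hence there are null vectors $u,u'$ with $\langle u,u'\rangle=1$, and a unit vector $e$ orthogonal to both, such that
$$Nv=\tau e-\rho u\qquad\text{for }v=\tau u'+\rho e+\sigma u+b,\quad b\perp u,u',e.$$
In the corresponding normal coordinates at $z$, we have $X=\tau\partial_\rho-\rho\partial_\sigma$. Put $F=\{\tau=0\}$ and $F^*=\{\tau=0,\ \rho\ne0\}$.

\begin{lemma}\label{horizon}
In a small enough neighborhood of $z$:

{\rm(a)} every point where $X$ is stable lies in $F$;

{\rm(b)} $F^*\subset U$, and $Y$ is transverse to $F$ along $F^*$;

{\rm(c)} if $\s=\sll$, then $\s_x\ne0$ for all $x\in F^*$.
\end{lemma}

\begin{proof}
Let $r$ be the reflection $\rho\mapsto-\rho$. The identity $\exp(tX)\exp_z(v)=\exp_z(e^{tN}v)$ holds for all $t$, even if the trajectory leaves the chart. It gives
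\begin{equation}\label{refl}
\exp(tX)\,p=r(p)\qquad\text{when }\tau(p)\ne0\text{ and }t=-2\rho(p)/\tau(p).
\end{equation}
As $p$ tends to a point of $F^*$, we have $|t|\to\infty$. Hence $F^*\subset\Lambda$. Since
$$\Ad(\exp tX)\,(X+H/t-Y/t^2)=-Y/t^2,$$
Lemma \ref{kow}(a) shows that $X$ is stable on $F^*$, hence on $F$.

(a) We have $\langle X,X\rangle=\tau^2+O(|v|^3)$. So the equation $\partial_\tau\langle X,X\rangle=0$ defines, near $z$, a graph over $F$. This graph contains every point where $X$ is stable. In particular it contains $F$, so it equals $F$.

(b) At a point of $F\setminus F^*$, the field $X$ vanishes and has linear part $N$. There $N^2Y=[X,[X,Y]]=0$ by (\ref{iso}). The kernel $\{d\tau=0\}$ of $N^2$ is the orthogonal of its image $\R\partial_\sigma$. Thus the functions $d\tau(Y)$ and $\langle Y,\partial_\sigma\rangle$ vanish on $F\setminus F^*$.

At $z$, both have $\rho$-derivative $c=\langle\nabla_eY,u\rangle=-\langle\nabla_uY,e\rangle$. Applying $[N,[N,\nabla Y]]=-2N$ to $e$ gives
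$$2u=N^2\nabla_eY+2N\nabla_uY=-cu+2cu,$$
so $c=2$. Therefore neither function vanishes on $F^*$ near $z$. There $Y$ is transverse to $F$, the vector $X$ is null, and $\langle X,Y\rangle=-\rho\langle\partial_\sigma,Y\rangle\ne0$. So $F^*\subset O$.

(c) Suppose $\s_x=0$ for some $x\in F^*$, and put $y=r(x)$. By (b), $q_x$ is non-degenerate. The function $\det q$, computed in a fixed basis of $\s$, is continuous and invariant. So (\ref{refl}) gives $\det q_y=\det q_x\ne0$, and the action is locally free near $y$.

The curve $c(\epsilon)=\exp(\epsilon Y)x$ is transverse to $F$. For small $\epsilon\ne0$, (\ref{refl}) gives
$$r(c(\epsilon))=\exp(t(\epsilon)X)\exp(\epsilon Y)\,x,$$
where $t(\epsilon)$ is smooth and $|t(\epsilon)|\to\infty$ as $\epsilon\to0$. The smooth curve $r\circ c$ is tangent to the orbits for $\epsilon\neq0$, hence also for $\epsilon=0$. So $r(c(\epsilon))=k(\epsilon)y$, for a smooth curve $k$ in $S$ with $k(0)=1$. Then
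$$k(\epsilon)^{-1}\exp(t(\epsilon)X)\exp(\epsilon Y),\qquad\epsilon>0,$$
is an unbounded continuous curve in the discrete set $\{s\in S:sx=y\}$. This is impossible.
\end{proof}

\begin{corollary}\label{closure}
We have $\Lambda\subset\overline U$ and $\overline U\setminus O\subset\Lambda$.
\end{corollary}

\begin{proof}
By Lemmas \ref{kow} and \ref{dich}, a point of $\Lambda\setminus O$ is a zero of a nilpotent. It lies in $\overline U$ by Lemma \ref{horizon}(b).

Now let $x_j\in U$ tend to $z\notin O$. Normalize the nilpotents given by Lemma \ref{kow}(b) at the $x_j$, and take a limit. This limit vanishes at $z$, directly if $\s\ne\sll$, and by Lemma \ref{dich}(b) otherwise.
\end{proof}

We show next that $U$ is a union of components of $O$. Together with the corollary, this gives $\Lambda=\overline U$.

\subsection{Lorentz orbits when $\s\ne\sll$}\label{higher}

\begin{lemma}\label{warp}
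If $\s\ne\sll$, then $U$ is open and closed in $O$. The universal cover of each of its components is equivariantly isometric to $L\times_w\widetilde{dS}_n$ with $\s=\so(1,n)$, or to $L\times_w\widetilde{AdS}_{n+1}$ with $\s=\so(2,n)$, where $n\ge3$.
\end{lemma}

\begin{proof}
By Lemma \ref{kow}, $U$ is the set of points of $O$ where some nilpotent vanishes. So it is closed in $O$. Let $x\in U$, let $X\in\h=\s_x$ be nilpotent, and let $V=\s/\h$ be the tangent space of the orbit. Since $\s$ is simple, it acts faithfully on the orbit. So $\h\to\so(V)$ is injective, and the image $N$ of $X$ is non-zero and nilpotent.

$\bullet$ The algebra $\h$ preserves no null line of $V$. Indeed, such a line would define an invariant line field $\ell$ on the universal cover of the orbit. Consider its covariant derivative at $x$, for the induced metric:
$$\Pi:V\to\operatorname{Hom}(\ell,\ell^\perp/\ell).$$
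This tensor is $X$-invariant, and $X$ acts trivially on $\ell$ and on $\ell^\perp/\ell$. So $\Pi$ vanishes on the image of $N$.

If $b\in\ker N$, the geodesic of the orbit tangent to $b$ consists of zeros of $X$. Along it, $\nabla X$ is parallel and preserves $\ell$. The only null line preserved by a non-zero nilpotent element of $\so(V)$ is the image of its square. So $\ell$ is parallel along this geodesic, and $\Pi(b)=0$.

As $\ell^\perp=\operatorname{im}N+\ker N$, the invariant distribution $\ell^\perp$ is integrable. This gives a subalgebra of codimension one in $\s$, a contradiction.

$\bullet$ All invariant subspaces of $V$ are therefore non-degenerate. So $V=V_0\oplus V_1$, where $V_0$ is irreducible and contains a timelike vector, and $V_1$ is Euclidean. Since $N\ne0$, we have $\dim V_0=k+1\geq3$.

An irreducible subalgebra of $\so(1,k)$ is equal to $\so(1,k)$ \cite{DO,BZ}. Thus $\h$ projects onto $\so(V_0)$. This algebra is simple and non-compact, so it has no non-trivial homomorphism to $\so(V_1)$. It follows that $\h=\h_0\oplus\h_1$, with $\h_0=\so(V_0)$ and $\h_1\subset\so(V_1)$.

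As an $\h_0$-module, $\s=\h_0\oplus E\oplus\mathfrak c$, where $E\cong V_0$ and $\mathfrak c$ is the centralizer of $\h_0$. The module $\bigwedge^2E\cong\h_0$ has no trivial summand, so $\h_0\oplus E$ is an ideal of $\s$. Hence $\mathfrak c=0$ and $\h=\so(V)$. The orbit thus has constant curvature, and by dimension $\s$ is its full algebra of local Killing fields. Since $\s$ is simple, $(\s,\h)$ is $(\so(1,k+1),\so(1,k))$, or $(\so(2,k),\so(1,k))$ with $k\geq3$.

$\bullet$ The algebra $\h$ acts trivially on the Euclidean normal space of the orbit. So it vanishes on the image of that space under $\exp_x$. Hence $U$ is open, and the stabilizers near $x$ are conjugate to $\h$.

Let $U_0$ be the component of $x$, and $S_0\subset\widetilde S$ the connected subgroup with Lie algebra $\h$. The algebra $\h$ is its own normalizer, so the smooth map $p\mapsto\s_p$ lifts to an equivariant map $\widetilde U_0\to\widetilde S/S_0$. The fiber $L$ over the base point is fixed pointwise by $S_0$, so $\widetilde U_0=L\times\widetilde S/S_0$. The vectors tangent to $L$ are fixed by $\h$, hence orthogonal to the orbits. Finally, the invariant metric of $\widetilde S/S_0$ is unique up to a factor. This gives the warped product.
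\end{proof}

\subsection{A closing lemma for $\sll$}\label{closing}

In this subsection and the next, $\s=\sll$. A non-zero stabilizer at a point of $O$ is a line, by Lemma \ref{dich}(a). It preserves a Lorentz form on the plane $\s/\s_x$, so it is hyperbolic. Write $O=O_2\sqcup O_3$ according to the dimension of the orbits. Then $O_3=\{\det q<0\}$. The function $\det q$ is $G$-invariant, since automorphisms of $\s$ have determinant one.

Let $\cL_x$ be the orthogonal of the orbit at $x\in O$; it is Euclidean. On $O_3$, define the $\s$-valued form $\theta$ by $\theta(A(x))=A$ and $\theta(\cL)=0$. For sections $v,v'$ of $\cL$, put $\Omega(v,v')=\theta([v,v'])$; this is a tensor. The formula
$$\cD\zeta=d\zeta-[\theta,\zeta]$$
defines a connection on the bundle $O_3\times\s$, preserving the bracket. Its curvature is $\ad\Omega$ on $\cL$, and vanishes when one argument is tangent to an orbit. Its parallel sections are the infinitesimally equivariant maps $\zeta$ with $d\zeta(\cL)=0$.

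Let $P\to O_3$ be the bundle of orthonormal frames of $\cL$. It has compact fibers, and a connection obtained by projecting $\nabla$ on $\cL$. Its fundamental vertical fields and its standard horizontal fields span a finite dimensional space $\mathcal V$ of $G$-invariant vector fields. Denote by $\Fl_a$ the time one map of $a\in\mathcal V$. For $\varphi\in P$, the map
$$(s,a)\mapsto s\Fl_a\varphi$$
from $S\times\mathcal V$ to $P$ is a chart near $(1,0)$, depending smoothly on $\varphi$.

Let $P(\varphi)$ be the set of frames reached from $\varphi$ by composing maps $\Fl_a$ and orthogonal changes of frame. If $\varphi$ lies over $x$, put
$$\z_x=\{A\in\s:\ \ad A\text{ annihilates }q_p\text{ and the values of }\Omega_p,\text{ for all }p\text{ below }P(\varphi)\}.$$
This subalgebra is $G$-equivariant in $x$ and constant along the flows of $\mathcal V$. The charts show that $\z$ is a smooth $\cD$-parallel subbundle over each component of $O_3$. By its definition, $\cD$ {\it is flat on $\z$}.

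\begin{lemma}\label{close}
If a component $W$ of $O_3$ meets $\Lambda$, then $W\subset\Lambda$, and each $\z_x$, $x\in W$, contains a hyperbolic element or a nilpotent.
\end{lemma}

\begin{proof}
Let $x_j\to x\in W$, $g_jx_j\to y$ and $\Ad g_j\to\infty$. Then $\det q_y=\det q_x$, so $y\in O_3$. Choose frames $\varphi_j\to\varphi$ over $x_j\to x$. After extraction, $g_j\varphi_j\to\psi\in P$.

Write $\varphi=s_j\Fl_{a_j}\varphi_j$, with $s_j\to1$ and $a_j\to0$. Then $g_js_j^{-1}\varphi=\Fl_{a_j}g_j\varphi_j$ tends to $\psi$. So it equals $s_j'\Fl_{b_j}\psi$, with $s'_j\to1$ and $b_j\to0$. The elements $f_j={s_j'}^{-1}g_js_j^{-1}$ satisfy $\Ad f_j\to\infty$ and $f_j\varphi=\Fl_{b_j}\psi$. Since $G$ commutes with the flows,
$$f_i^{-1}f_j\,\varphi=\Fl_{b_j}\Fl_{-b_i}\varphi .$$
Taking $j$ large enough in terms of $i$, we obtain $\gamma_i=f_i^{-1}f_j\in G$ with
$$\Ad\gamma_i\to\infty,\qquad\gamma_i\varphi\to\varphi.$$
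By the same commutation, $\gamma_i\varphi'\to\varphi'$ for every $\varphi'\in P(\varphi)$. The charts and the connectedness of $W$ give $S\cdot P(\varphi)=P|_W$. Hence $W\subset\Lambda$.

To a frame $\varphi'=(v_1,\dots,v_m)$ over $p$, attach the vector
$$I(\varphi')=\big(q_p,\,(\Omega_p(v_k,v_l))_{k,l}\big).$$
It lies in a fixed algebraic representation of $\Aut(\s)$, and $I(g\varphi')=\Ad g\cdot I(\varphi')$. Let $Q\subset\Aut(\s)$ be the common stabilizer of the vectors $I(\varphi')$, $\varphi'\in P(\varphi)$. It is algebraic, with Lie algebra $\z_x$. By noetherianity, it is the stabilizer of a finite tuple $I_0$ of these vectors, and $\Ad\gamma_i\cdot I_0\to I_0$.

Orbits of real algebraic groups are locally closed, so $\Aut(\s)/Q$ is homeomorphic to the orbit of $I_0$ \cite[Chapters 2 and 3]{Zim}. Thus $\Ad\gamma_i$ tends to the base point in $\Aut(\s)/Q$, and $Q$ cannot be compact. As $Q$ has finitely many components, $\z_x$ is neither zero nor an elliptic line. The conclusion follows at $x$, and on $W$ by parallel transport.
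\end{proof}

\subsection{Twisted products}

\begin{lemma}\label{zeta}
Let $U_0$ be a component of $O$ meeting $\Lambda$. Then $U_0\subset\Lambda$, and $O_2\cap U_0$ either equals $U_0$ or is nowhere dense.

Moreover, there is a smooth $\widetilde S$-equivariant map $\zeta:\widetilde U_0\to\s$, with hyperbolic or nilpotent values, such that $d\zeta(\cL)=0$ and $\ad\zeta(x)$ annihilates $q_x$ for all $x$.
\end{lemma}

\begin{proof}
If $U_0\subset O_3$, apply Lemma \ref{close} and take for $\zeta$ a parallel section of the flat bundle $\z$.

Otherwise let $x\in U_0\cap O_2$, with $\s_x=\R Z$ and $\kappa(Z,Z)=1$. Let $R$ be the restriction of $\nabla Z$ to the Euclidean space $\cL_x$. Let $\Delta$ be the image under $\exp_x$ of a small ball in $\cL_x$. Choose $t_j\to\infty$ with $e^{t_jR}\to1$. Then $\exp(t_jZ)$ preserves $\Delta$ and tends to the identity on it, in the $C^1$ sense. So the neighborhood $S\Delta$ of $x$ lies in $\Lambda$.

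Let $p\in\Delta$ and $v\in T_p\Delta$. The form $q_p$ and the linear form $A\mapsto\langle A(p),v\rangle$ are the limits of their images under $\Ad\exp(t_jZ)$. Since $\ad Z$ is diagonalizable over $\R$, both forms are $Z$-invariant. Denote by $Z^\perp\subset\s$ the $\kappa$-orthogonal of $Z$. It follows that $T_p\Delta$ is the orthogonal of the Lorentz plane $Z^\perp(p)$, and so contains $\cL_p$. Therefore
$$\zeta(sp)=\Ad s\,(Z),\qquad p\in\Delta,\quad s\text{ near }1,$$
defines near $x$ a map with the required properties.

The endomorphism $\kappa^{-1}q_x$ has eigenvalues $(w,w,0)$ with $w\ne0$. So for $p$ near $x$, the annihilator of $q_p$ in $\s$ is exactly $\R\zeta(p)$. In particular, a point $p\in\Delta$ lies in $O_2$ if and only if $Z(p)=0$. Thus $O_2$ is, near $x$, a submanifold whose codimension is the rank of $R$, an even number. There are consequently two cases.

If $U_0\subset O_2$, the stabilizers form a line bundle, spanned locally by the maps $\zeta$ just defined.

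If not, $O_2\cap U_0$ has codimension at least two everywhere. Then $O_3\cap U_0$ is connected, dense, and meets $\Lambda$, so Lemma \ref{close} applies to it. Near $O_2$, the bundle $\z$ is non-zero and annihilates $q$, so it equals $\R\zeta$. Hence $\z$ is a hyperbolic line bundle which extends smoothly to $U_0$. Its unit sections are parallel on $O_3$.

In both cases, a unit section over $\widetilde U_0$ is the required map.
\end{proof}

\begin{lemma}\label{twist}
For $U_0$ as above, $\widetilde U_0$ is equivariantly isometric to a twisted product.
\end{lemma}

\begin{proof}
The image of $d\zeta$ is $[\s,\zeta]$, so $\zeta$ takes its values in one adjoint orbit. After multiplying $\zeta$ by a constant, this is the orbit of $Z=H$ or $Z=X$. Lift $\zeta$ to an equivariant map onto the simply connected space $\Sigma/\exp(\R Z)$. Let $B$ be the fiber over the base point, and $\xi$ the restriction of $Z$ to $B$. Then
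$$\widetilde U_0=\Sigma\times_ZB,\qquad T_bB=\R\xi(b)+\cL_b,\qquad\s_b\subset\R Z.$$
The pull-back of the metric to $\Sigma\times B$ takes the value $\langle A(b)+v,A(b)+v\rangle$ on a vector at $(s,b)$ with components $\omega=A$ and $db=v$.

Let $Z=H$. By invariance, $H^\perp$ is $q_b$-orthogonal to $H$, and $q_b=w(b)\kappa$ on $H^\perp$. The plane $H^\perp(b)$ cannot be totally isotropic. So $w(b)\ne0$ and this plane is Lorentz. Its orthogonal is $T_bB$, on which the induced metric $h$ is therefore Riemannian. Writing $\omega=(\omega-\eta H)+\eta H$ gives (\ref{hyp}).

Let $Z=X$. Stabilizers in $O$ contain no nilpotent, so $\xi$ has no zero. The $X$-invariant forms on $\s$ are the $w\kappa+\mu\,\kappa(X,\cdot)^2$, and such a form is Lorentz exactly when $w>0$. Decompose $v\in T_bB$ as $\beta(v)\xi+v'$ with $v'\in\cL_b$, and put $h(v,v)=\beta(v)^2+\langle v',v'\rangle$. The metric is then $q_b(\omega+\beta X,\omega+\beta X)+h-\beta^2$, which is (\ref{par}).

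In both cases the data on $B$ are invariant under $\exp(tZ)$.
\end{proof}

\subsection{The boundary, end of the proof}\label{end}

We now know, for every $\s$, that $U$ is a union of components of $O$ and that $\Lambda=\overline U$. Let $U_0$ be a component of $U$. Suppose it has a boundary point $z$; then $z\notin O$. We show that $U_0$ must be of de Sitter type. A component of any other type is thus equal to $M$.

$\bullet$ Suppose $\widetilde U_0=L\times_w\widetilde{AdS}_{n+1}$, $n\ge1$, with a fiber of curvature $-1$. The bivectors tangent to the orbits are eigenvectors of the curvature operator, with eigenvalue $-(1+|\nabla\sqrt w|^2)/w$. The eigenvalues of this operator are bounded near $z$, so $w$ stays away from zero.

Let $\pi_x$ be the orthogonal projection of $\s$ onto $\s_x^\perp$ for the Killing form $K$. On $U_0$ we have $q_x=c\,w(x)K(\pi_x\cdot,\cdot)$, with a constant $c\ne0$. Taking traces, $w$ has a limit at $z$, and this limit is non-zero. So $\pi_x$ converges to a $K$-orthogonal projection, and $q_z$ has the same signature as $q_x$. Thus $z\in O$, a contradiction.

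$\bullet$ Suppose $\widetilde U_0$ is a twisted product with $\xi\not\equiv0$. By Lemma \ref{zeta}, $O_2\cap U_0$ is nowhere dense. Take $x_j\in U_0$ tending to $z$, and nilpotents $X_j$ stable at $x_j$, converging to a nilpotent $X$. By Lemma \ref{dich}(b), $X(z)=0$.

The group $S$ is transitive on the nilpotent lines of $\sll$. Moving the $x_j$ by elements tending to $1$, we may therefore assume that $X$ itself is stable at $x_j$. By Lemma \ref{horizon}(a), $x_j\in F$ for large $j$. No nilpotent vanishes on $O$, so $x_j\in F^*$. By parts (b) and (c) of the same lemma, the orbits through $F^*$ fill a neighborhood of $x_j$ and have dimension two. This is a contradiction.

$\bullet$ There remains the case where $\s=\so(1,n)$ and all components of $U$ are of de Sitter type. Let $z\in\overline U\setminus U$, so that $z\notin O$, and let $x_j\in U$ tend to $z$. The group $\Aut(\s)$ has finitely many components. So after extraction, the $\s_{x_j}$ are stabilizers of spacelike vectors, for one identification of $\s$ with $\so(1,n)$. The stabilizer $\s_v=\bigwedge^2v^\perp$ of $v\in\R^{1,n}\setminus\{0\}$ depends continuously on $v$, and only on its direction. Hence $\s_z\supset\s_v$ for some spacelike or null vector $v$.

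A subalgebra strictly containing $\s_v$ is either $\s$ or a proper parabolic subalgebra. If $\s_z$ were a proper parabolic subalgebra, the orbit would carry no non-zero invariant form. It would be totally isotropic of dimension $n-1$, so $n=2$, against Lemma \ref{dich}(a).

If $\s_z=\s_v$ with $v$ spacelike, the metric of the orbit is a multiple of the de Sitter metric. The multiple is non-zero because the orbit has dimension at least two, so $z\in O$, which is excluded. Thus $\s_z=\s$, or $\s_z=\s_v$ with $v$ null. This proves Theorem \ref{simple}.\hfill$\diamondsuit$

\section{Proof of Theorem \ref{main}}

Apply Theorem \ref{simple} to each simple normal subgroup $S$ of $G$. The set $\Lambda$ is the union of the $\Lambda_S$. We have to see how two factors interact.

\begin{lemma}\label{two}
Suppose $U_S\cap U_{S'}\neq\emptyset$, with $S\ne S'$. Then $\widetilde M=L\times_w\widetilde{AdS}_3$, the algebra $\s\oplus\s'$ is the algebra $\so(2,2)$ of the fiber, and no third factor has a Lorentz orbit.
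\end{lemma}

\begin{proof}
Let $x\in U_S\cap U_{S'}$. If $\s_x\ne0$, then by the previous section it contains an element $A$ such that $\nabla A$ has a non-zero real eigenvalue. The kernel of $\nabla A$ is then spacelike. But it contains $\s'(x)$ by (\ref{iso}), a contradiction. So $\s_x=0$, and likewise $\s'_x=0$. Both algebras are therefore isomorphic to $\sll$, and $U_S=U_{S'}=M$, since the de Sitter case has non-zero stabilizers.

The group $S'$ commutes with $S$, so it preserves the objects $\theta$, $\cD$ and $\z$ attached to $S$. Hence $\s'$ acts by derivations on the Lie algebra of parallel sections of $\z$ near $x$:
$$(A'\zeta)(x)=d\zeta(A'(x))=[\theta(A'(x)),\zeta(x)].$$
This action is non-trivial. Otherwise $\s'$ would be tangent to the fibers of the map $\zeta$ of Lemma \ref{zeta}, and these have no timelike tangent vector. So $\dim\z_x\ge2$, and $\z_x$ contains a Borel subalgebra. A vector of a finite dimensional $\s$-module killed by a Borel subalgebra is killed by $\s$. Hence $\z=\s$, that is, $\Omega=0$ and $q=w\kappa$.

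Since $\z$ has rank one near $O_2$, we have $M=O_3$. Parallel transport for the flat connection $\cD$ gives an equivariant map from $\widetilde M$ to the adjoint group, which lifts to $\Sigma$. Its fibers are tangent to $\cL$. So $\widetilde M=L\times_w\widetilde{AdS}_3$.

By the displayed formula, $A'\mapsto\theta(A'(x))$ is, up to sign, an isomorphism $\s'\to\s$. So it preserves $\kappa$. Exchanging the roles of the two factors, the Gauss map of $S'$ is $w'\kappa$ for some function $w'$. The $\cL$-component of $A'(x)$ thus has squared length $(w'-w)\kappa(A',A')$. This is non-negative for all $A'$, and $\kappa$ is indefinite, so it vanishes. The argument applies at every point. Hence $\s'$ is tangent to the fibers, and $\s\oplus\s'=\so(2,2)$.

Stabilizers in $\so(2,2)$ contain elements whose linear part has a non-zero real eigenvalue. The first paragraph then excludes a third factor.
\end{proof}

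If some $S$ falls under the first alternative of Theorem \ref{simple}, we are in case (I). Otherwise the open sets $U_S$ are pairwise disjoint by the lemma, and (II) holds with $U=\bigcup U_S$.

Finally, suppose that $x_j\to x\in U_S$, that $(g_jx_j)$ converges, and that $(\Ad g_j)$ is unbounded on $\s'\ne\s$. Then $x\in\overline{U_{S'}}$, so the open set $U_S$ meets $U_{S'}$. By the lemma we are in the exceptional case. This proves Theorem \ref{main}.\hfill$\diamondsuit$

\medskip

For Corollary \ref{cor}(1), take a sequence $(g_j)$ as in the definition of $\Lambda$ at a point of $U_S$. Its components outside $S$ are bounded, so they converge after extraction. Its component in $S$ then shows that $S$ acts non-properly.

For (2), a non-empty $U_S$ is $G$-invariant, hence equal to $M$. Up to a constant factor, $w$ is an eigenvalue of $q$ relative to the Killing form of $\s$. These eigenvalues are constant along $G$-orbits, and $w$ is continuous. So $w$ is constant.\hfill$\diamondsuit$

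\section{Proof of Theorem \ref{general}}

Let $D\in\g$ generate the one-parameter subgroup. It suffices to find a simple subalgebra $\s$, normalized by $D$, on which $\exp(t\ad D)$ is unbounded. Theorem \ref{simple} then applies to the group generated by $S$ and the $\exp(tD)$, and $x\in\Lambda_S$.

The jet at $x$ embeds $\g$ in $T_xM\oplus\so(T_xM)$, and intertwines $\ad D$ with the action of $\nabla D$. We distinguish two cases.

\subsection{The hyperbolic case}

If $\nabla D$ has a non-zero real eigenvalue, it is semi-simple, and so is $\ad D$. A completely reducible group of automorphisms of a Lie algebra preserves a Levi subalgebra \cite{Mos}. So $D$ normalizes a Levi subalgebra, hence each of its simple ideals. On one of these, $\exp(t\ad D)$ is unbounded.

\subsection{The parabolic case}

Otherwise the eigenvalues of $\nabla D$ are purely imaginary. Let $\ad D=\delta_s+\delta_n$ be the Jordan decomposition. The derivation $\delta_s$ generates a bounded group, so $\delta_n\ne0$ on $\g/\mathfrak r$. Also $\delta_n^3=0$, since a nilpotent element of $\so(T_xM)$ has cube zero on jets.

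We work in the subalgebra $\mathfrak k=\ker\delta_s$. It contains $D$, and $(\ad D)^3=0$ on it. It maps onto the reductive centralizer, in $\g/\mathfrak r$, of the semi-simple part of the image of $D$. The nilpotent part of that image is a non-zero element of the derived algebra of this centralizer. So $D=X+r$, where $X$ is a nilpotent of a Levi subalgebra of $\mathfrak k$, and $r$ is in the radical of $\mathfrak k$.

On each irreducible subquotient of the adjoint representation of $\mathfrak k$, the element $r$ commutes with $X$, and both $D$ and $X$ are nilpotent. Hence $r$ lies in the nilradical $\m$ of $\mathfrak k$. Let $\m^1=\m\supset\m^2\supset\cdots$ be the descending central series of $\m$, and complete $X$ to a triple $(X,H,Y)$.

Suppose inductively that $D=X+c+r$, where $c\in\m$ commutes with the triple and $r\in\m^j$. We have $\m^j=[X,\m^j]\oplus(\m^j\cap\ker\ad Y)$. Conjugating the triple and $c$ by an element of $\exp\m^j$, we may therefore assume that $[Y,r]\equiv0$ modulo $\m^{j+1}$. Thus $r\equiv\sum_{k\ge0}r_k$, where $r_k$ is a lowest weight vector of weight $-k$, or zero. Still modulo $\m^{j+1}$,
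$$[D,Y]\equiv H,\qquad[D,H]\equiv-2X-[H,r],\qquad0=(\ad D)^3Y\equiv\sum_k(2+k)[X,r_k].$$
So $r_k\equiv0$ for $k>0$. By complete reducibility, $r$ is congruent to an element of $\m^j$ commuting with the triple. We absorb that element in $c$, and pass to $j+1$.

After finitely many steps, $D=X+c$ with $c$ commuting with the triple. The span $\s$ of the triple is then normalized by $D$, and $\ad D=\ad X$ on $\s$. This proves Theorem \ref{general}.\hfill$\diamondsuit$

\end{document}
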